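# A direct proof of the Iyama–Oppermann theorems on type A algebras and $n$-APR tilting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama and Oppermann proved that every cut of the quiver $Q^{(n,s)}$ defines an $n$-representation-finite algebra, and that these algebras are iterated $n$-APR tilts of one another. We derive both statements from one Koszul complex, whose homology is computed one coordinate at a time. The proof treats all cuts at once, works over any field, and exhibits the cluster tilting module. It uses neither induction on $n$ nor derived categories. We also give a short, independent proof of their theorem that $n$-APR tilting preserves $n$-representation-finiteness.

## 1. Introduction

### The theorems

Let $k$ be a field, $D=\operatorname{Hom}_k(-,k)$ and $n\ge1$. Modules over finite-dimensional algebras are finite-dimensional left modules unless stated otherwise. Paths are composed from left to right.

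A module $M$ over a finite-dimensional algebra $\Lambda$ is *$n$-cluster tilting* if
$$\operatorname{add}M=\{X:\operatorname{Ext}^i(M,X)=0\text{ for }0<i<n\}=\{X:\operatorname{Ext}^i(X,M)=0\text{ for }0<i<n\}.$$
The algebra is *$n$-representation-finite* if such an $M$ exists and $\operatorname{gl.dim}\Lambda\le n$.

Suppose that $\Lambda=P\oplus R$ is basic, that $P$ is simple of injective dimension $n$, and that $\operatorname{Ext}^i(D\Lambda,P)=0$ for $0\le i<n$. Put $\tau_n^-=\operatorname{Tr}\Omega^{n-1}D$. Then $T=\tau_n^-P\oplus R$ is the *$n$-APR tilting module* associated with $P$, and $\operatorname{End}(T)^{\rm op}$ is an *$n$-APR tilt* of $\Lambda$.

For $s\ge1$, the quiver $Q=Q^{(n,s)}$ has vertex set
$$Q_0=\{\ell\in\mathbb Z_{\ge0}^{n+1}:\ell_1+\dots+\ell_{n+1}=s-1\}.$$
Let $u_i$ be the unit vectors of $\mathbb Z^{n+1}$, indexed modulo $n+1$, and put $f_i=u_{i+1}-u_i$. There is an arrow $\ell\to\ell+f_i$ whenever both ends lie in $Q_0$. The algebra $\widehat\Lambda$ is $kQ$ modulo the relations
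$$(\ell\to\ell+f_i\to\ell+f_i+f_j)=\begin{cases}(\ell\to\ell+f_j\to\ell+f_i+f_j)&\text{if }\ell+f_j\in Q_0,\\0&\text{otherwise.}\end{cases}\tag{1}$$
A *cut* is a set $C$ of arrows containing exactly one arrow from each cycle of length $n+1$. Put $\Lambda_C=\widehat\Lambda/(C)$.

We prove the two main theorems of [IO11].

**Theorem A** ([IO11, Theorem 5.6]).

1. *For every cut $C$, the algebra $\Lambda_C$ is $n$-representation-finite.*
2. *Up to isomorphism, the iterated $n$-APR tilts of $\Lambda_C$ are exactly the algebras $\Lambda_{C'}$, where $C'$ runs over all cuts of $Q$.*

Write $\nu=D\Lambda\otimes^{\mathbf L}_\Lambda-$ for the derived Nakayama functor.

**Theorem B** ([IO11, Theorems 4.2 and 4.7]). *Let $\Lambda$ be basic and $n$-representation-finite, with basic $n$-cluster tilting module $M$. Suppose $\Lambda=P\oplus R$ with $\operatorname{Hom}(R,P)=0$.*

1. *The object $T=\nu^{-1}P[n]\oplus R$ is a tilting complex. The algebra $B=\operatorname{End}(T)^{\rm op}$ is $n$-representation-finite, with $n$-cluster tilting module $N=\bigoplus_{j\in\mathbb Z}\operatorname{Hom}(T,M[jn])$.*
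2. *If $P$ is simple and not injective, then $T$ is the $n$-APR tilting module associated with $P$. Writing $M=P\oplus M'$, we have $N=\operatorname{Hom}(T,M')\oplus\operatorname{Ext}^n(T,P)$.*

### Previous work

The original proof of Theorem A has three substantial inputs:

- Iyama's recursive construction of higher Auslander algebras [I11], which settles one particular cut, together with his presentation of a cluster tilting subcategory of the derived category;
- Theorem B, which carries the conclusion from one cut to the next;
- a study of slices and a classification of cyclic walks in $Q$ [IO11, §§5.2–5.5].

Later work has clarified several parts of this picture, and we use ideas from it.

*Coordinates.* Oppermann and Thomas [OT] described Iyama's algebras by interlacing sequences and found exact sequences indexed by cubes; see also [JK]. Dyckerhoff, Jasso and Walde [DJW] use quotients of poset categories and interpret mutation through cubes. For Iyama's cut, they deduce from his recursion that the cluster tilting module consists of restricted representable functors.

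*Heights.* Herschend and Iyama [HI] prove transitivity of cut mutation by a height and volume argument. Height functions and upper sets are used for the representation-infinite type $\widetilde A$ by Dramburg and Gasanova [DG] and by Tomonaga [T].

*Koszul methods.* Grant and Iyama [GI] deduce from $n$-representation-finiteness that $\widehat\Lambda$ is almost Koszul. Guo and Luo [GL] recover Iyama's construction through quadratic duals, twisted trivial extensions and $n$-translation algebras. That theory is related to $n$-APR tilts in [GX] and to $n$-hereditary algebras in [GH].

For Theorem B, [IO11] gives two proofs. One constructs almost split maps and applies a criterion of Iyama. The other invokes [IO13, Theorem 3.1], which rests on the cluster tilting theorem for derived categories in [I11].

### What is new

The contribution is the proofs. Our proof of Theorem A needs none of the three inputs above, and no theory of almost Koszul or translation algebras. For an arbitrary cut, we write down the higher Auslander algebra of $\Lambda_C$ directly. One elementary calculation (Lemma 3) gives its global and dominant dimension bounds, the bound $\operatorname{gl.dim}\Lambda_C\le n$, and all the $n$-APR tilts. In particular, part (1) no longer depends on part (2). I am not aware of an earlier proof along these lines. Sections 2–5 contain the whole argument and assume only textbook homological algebra.

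The proof of Theorem B in Section 6 streamlines the second proof in [IO11]. It checks the definition of cluster tilting directly and quotes nothing from higher Auslander–Reiten theory.

## 2. Coordinates and heights

If $s=1$, then $\Lambda_C=k$ and Theorem A is trivial. Assume $s\ge2$.

Order $\mathbb Z^{n+1}$ coordinatewise. Write $[x,y]$ for its intervals and $\mathbf 1=(1,\dots,1)$. Extend the coordinates of each $x\in\mathbb Z^{n+1}$ to all $i\in\mathbb Z$ by the rule $x_{i+n+1}=x_i-(s-1)$. The formula $(\sigma x)_i=x_{i-1}$ defines an order automorphism $\sigma$ of $\mathbb Z^{n+1}$ that commutes with adding $\mathbf 1$. Put
$$V=\{x:x\le\sigma x\}=\{x:x_i\le x_{i-1}\text{ for all }i\}.$$
Then $\sigma V=V=V+\mathbf 1$. Let $\widetilde Q$ be the quiver on $V$ with arrows $x\to x+u_i$.

The map $\pi(x)=\sigma x-x$ sends $V$ onto $Q_0$, has fibres $x+\mathbb Z\mathbf 1$, and satisfies $\pi(x+u_i)=\pi(x)+f_i$. Thus $Q=\widetilde Q/\mathbb Z\mathbf 1$. The $(n+1)$-cycles of $Q$ are exactly the images of the paths from a vertex $x$ to $x+\mathbf 1$.

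For $x\le y$ we have
$$[x,y]\subseteq V\iff y\le\sigma x.\tag{2}$$
Indeed, if $x\le z\le y\le\sigma x$, then $z\le\sigma x\le\sigma z$. Conversely, if $y_i>x_{i-1}$, then replacing $x_i$ by $y_i$ gives a point of $[x,y]$ outside $V$.

The (non-unital) incidence algebra of $\mathbb Z^{n+1}$ has basis $a_{xy}$ for $x\le y$, with $a_{xy}a_{yz}=a_{xz}$ and all other products zero. It is presented by the arrows $x\to x+u_i$ and the commutativity of all squares. Write $\varepsilon_x=a_{xx}$, and let $A$ be the quotient by the ideal generated by the $\varepsilon_x$ with $x\notin V$. Then $A$ is the path algebra of $\widetilde Q$ modulo the lifts of the relations (1). By (2),
$$A\text{ has basis }\{a_{xy}:x\le y\le\sigma x\},\tag{3}$$
and the remaining $a_{xy}$ are zero in $A$. For a finite set $X\subseteq V$, put $\varepsilon_X=\sum_{x\in X}\varepsilon_x$. The algebra $\varepsilon_XA\varepsilon_X$ is basic, with one-dimensional simple modules indexed by $X$.

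A *height* is an order-preserving map $h\colon V\to\mathbb Z$ with $h(x+\mathbf 1)=h(x)+1$. It increases by $0$ or $1$ along each arrow. Let $C(h)$ be the image in $Q$ of the set of arrows along which it increases by $1$. This is a cut, because the total increase from $x$ to $x+\mathbf 1$ is $1$.

**Lemma 1.** *If $x\le y$ in $V$, there is a path from $x$ to $y$ in $\widetilde Q$. Every cut equals $C(h)$ for some height $h$.*

*Proof.* Suppose $x_j<y_j$. Take the least $i\in\mathbb Z$ with $x_i=x_j$, which exists because $s\ge2$. Then $x_i<x_{i-1}$ and $x_i<y_j\le y_i$. So $x+u_i\in V$ and $x+u_i\le y$. Repeating this gives the path.

Given a cut $C$, define the *weight* of a path in $\widetilde Q$ as the number of its arrows lying over $C$. We show by induction on length that any two paths from $x$ to $y$ have the same weight. This is immediate if their first arrows agree.

Otherwise they start towards $x+u_i$ and $x+u_j$ with $u_i\ne u_j$. The point $z=x+u_i+u_j$ satisfies $z\le y$ and $z\le\sigma x$, so $z\in V$ by (2). By induction, we may assume that both paths reach $z$ in two steps and then follow the same path to $y$. The two paths from $x$ to $z$ have equal weight, since appending a fixed path from $z$ to $x+\mathbf 1$ gives weight $1$ in both cases. This completes the induction.

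Call the common weight $\omega(x,y)$. It is additive, invariant under translation by $\mathbf 1$, and satisfies $\omega(x,x+\mathbf 1)=1$. Hence $h(x)=\omega(0,x+t\mathbf 1)-t$ is independent of $t\gg0$, and $h(y)-h(x)=\omega(x,y)$ for $x\le y$. So $h$ is a height with $C(h)=C$. ∎

**Lemma 2.** *Let $h$ be a height and $\Sigma=h^{-1}(0)$. Then $\Lambda_{C(h)}\cong\varepsilon_\Sigma A\varepsilon_\Sigma$.*

*Proof.* A path with both ends in $\Sigma$ stays in $\Sigma$. Thus $\varepsilon_\Sigma A\varepsilon_\Sigma$ is presented by the full subquiver on $\Sigma$ and the lifted relations with both ends in $\Sigma$. The map $\pi$ identifies this subquiver with $Q$ minus the arrows in $C(h)$. Lift a relation (1) so that it starts in $\Sigma$. Either it ends in $\Sigma$, or each of its paths contains an arrow over $C(h)$. In the second case it vanishes modulo $(C(h))$. So the two presentations agree. ∎

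## 3. The Koszul complex

For $J\subseteq\{1,\dots,n+1\}$ put $u_J=\sum_{j\in J}u_j$. For $x\in V$, consider the complex of left $A$-modules
$$K(x):\quad 0\to A\varepsilon_x\to\bigoplus_{|J|=1}A\varepsilon_{x+u_J}\to\dots\to\bigoplus_{|J|=n}A\varepsilon_{x+u_J}\to A\varepsilon_{x+\mathbf 1}\to0.$$
For $i\notin J$, its component from $J$ to $J\cup\{i\}$ is right multiplication by
$$(-1)^{|\{j\in J\,:\,j<i\}|}\,a_{x+u_J,\;x+u_J+u_i}.$$
Summands with $x+u_J\notin V$ are zero. Left multiplication by the same elements gives a complex of right modules
$$K'(x):\quad 0\to\varepsilon_{x+\mathbf 1}A\to\bigoplus_{|J|=n}\varepsilon_{x+u_J}A\to\dots\to\bigoplus_{|J|=1}\varepsilon_{x+u_J}A\to\varepsilon_xA\to0.$$

**Lemma 3.** *Let $x,z\in V$.*

(a) *The complex $\varepsilon_zK(x)$ is exact unless $z=x+\mathbf 1$ or $z=\sigma^{-1}x$. For $z=x+\mathbf 1$, it is a single copy of $k$ at the right end.*

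(b) *The complex $K'(x)\varepsilon_z$ is exact unless $z=x$ or $z=\sigma(x+\mathbf 1)$. For $z=x$, it is a single copy of $k$ at the right end.*

*Proof.* By (3), $\varepsilon_zK(x)$ has a basis indexed by the sets $J$ with $z\le x+u_J\le\sigma z$. This is a separate condition on each coordinate. So $\varepsilon_zK(x)$ is a tensor product of $n+1$ complexes of vector spaces, where the $i$-th factor has basis
$$E_i=\{\delta\in\{0,1\}:z_i\le x_i+\delta\le z_{i-1}\}.$$
The element $\delta$ has degree $\delta$, and the differential is an isomorphism if both elements are present. Hence the product is exact unless every $E_i$ is a singleton $\{\delta_i\}$.

In that case $(\delta_i)_{i\in\mathbb Z}$ is a periodic sequence, and
$$\delta_i=0\ \Rightarrow\ x_i=z_{i-1},\qquad\qquad\delta_i=1\ \Rightarrow\ x_i+1=z_i.$$
If $\delta_i=1$ and $\delta_{i+1}=0$, then $x_{i+1}=z_i=x_i+1$, contradicting $x\in V$. So the sequence is weakly increasing, and therefore constant. This gives $x=\sigma z$ or $z=x+\mathbf 1$. For these two values of $z$, the only basis element is $J=\emptyset$ or $J=\{1,\dots,n+1\}$, respectively. This proves (a).

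The conditions $z\le v\le\sigma z$ and $v\le\sigma z\le\sigma v$ are equivalent. Hence $K'(x)\varepsilon_{\sigma z}$ is the transpose of $\varepsilon_zK(x)$, and (b) follows. ∎

## 4. Proof of Theorem A(1)

We need one direction of Iyama's higher Auslander correspondence [I07], which builds on [Mü]. We include its short proof.

**Lemma 4.** *Let $\Gamma$ be a finite-dimensional algebra and $e\in\Gamma$ an idempotent. Suppose that*

(i) *$\operatorname{gl.dim}\Gamma\le n+1$;*

(ii) *$\operatorname{Ext}^i_\Gamma(S,\Gamma)=0$ for $0\le i\le n$ and every simple module $S$ with $eS=0$;*

(iii) *$D(e\Gamma)$ is projective.*

*Then $M=e\Gamma$ is an $n$-cluster tilting module over $\Lambda=e\Gamma e$, and right multiplication gives $\Gamma\cong\operatorname{End}_\Lambda(M)^{\rm op}$.*

*Proof.* Let $0\to\Gamma\to I^0\to\dots\to I^n$ be the start of a minimal injective resolution. By (ii), each $I^i$ lies in $\operatorname{add}D(e\Gamma)$. Since $eD(e\Gamma)=D\Lambda$, the complex $eI^\bullet$ is the start of an injective resolution of $M$. The natural map $Y\to\operatorname{Hom}_\Lambda(M,eY)$ is bijective for $Y=D(e\Gamma)$, so $\operatorname{Hom}_\Lambda(M,eI^\bullet)\cong I^\bullet$. Taking cohomology gives $\Gamma\cong\operatorname{End}_\Lambda(M)^{\rm op}$ and $\operatorname{Ext}^i_\Lambda(M,M)=0$ for $0<i<n$.

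We have $\Lambda\in\operatorname{add}M$, and $D\Lambda\in\operatorname{add}M$ by (iii). Suppose $\operatorname{Ext}^i(M,X)=0$ for $0<i<n$. An injective resolution $L^\bullet$ of $X$ gives an exact sequence
$$0\to\operatorname{Hom}(M,X)\to\operatorname{Hom}(M,L^0)\to\dots\to\operatorname{Hom}(M,L^n),$$
whose last $n+1$ terms are projective $\Gamma$-modules. By (i), $\operatorname{Hom}(M,X)$ is projective. So there is a map $\varphi\colon M_0\to X$ with $M_0\in\operatorname{add}M$ and $\operatorname{Hom}(M,\varphi)$ bijective. As $\Lambda\in\operatorname{add}M$, the map $\varphi$ is an isomorphism.

If instead $\operatorname{Ext}^i(X,M)=0$ for $0<i<n$, apply $\operatorname{Hom}(-,M)$ to a projective resolution of $X$. In the same way, $\operatorname{Hom}(X,M)$ is a projective right $\Gamma$-module, and $D\Lambda\in\operatorname{add}M$ gives $X\in\operatorname{add}M$. ∎

Fix a cut $C=C(h)$ and put
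$$\Sigma=h^{-1}(0),\qquad W=\{y\in V:h(\sigma^{-1}y)\le0\le h(y)\}.$$
The set $W$ contains $\Sigma$. It is finite, since it meets each fibre of $\pi$ in a finite set. Put
$$\Gamma=\varepsilon_WA\varepsilon_W,\qquad e=\varepsilon_\Sigma,\qquad\Lambda=e\Gamma e\cong\Lambda_C,\qquad M_y=eA\varepsilon_y.$$
The $\Lambda$-module $M_y$ is one-dimensional at each vertex of $\Sigma\cap[\sigma^{-1}y,y]$ and zero elsewhere. The following statement contains Theorem A(1).

**Proposition 5.** *We have $\operatorname{gl.dim}\Lambda\le n$. The module $M=e\Gamma=\bigoplus_{y\in W}M_y$ is $n$-cluster tilting, and $\operatorname{End}_\Lambda(M)^{\rm op}\cong\Gamma$.*

*Proof.* We check the hypotheses of Lemma 4. Let $y\in W$, let $S_y$ be the corresponding simple $\Gamma$-module, and put $x=y-\mathbf 1$. Every $v\in V$ with $v\le y$ satisfies $h(\sigma^{-1}v)\le0$. Therefore
$$\text{either }v\in W,\quad\text{or }h(v)<0\text{ and }\varepsilon_WA\varepsilon_v=0.\tag{4}$$

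(i) By (4), the terms of $\varepsilon_WK(x)$ are projective $\Gamma$-modules. The point $\sigma^{-1}x$ has negative height, so it is not in $W$. By Lemma 3(a), $\varepsilon_WK(x)$ is a projective resolution of $S_y$. Hence $\operatorname{gl.dim}\Gamma\le n+1$.

If $y\in\Sigma$, every $v\le y$ in $V$ lies in $\Sigma$ or has negative height. So $eK(x)$ is a projective resolution of the simple $\Lambda$-module at $y$. Its leftmost term vanishes because $h(x)=-1$. Hence $\operatorname{gl.dim}\Lambda\le n$.

(ii) If $y\notin\Sigma$, then $h(x)\ge0$. By (4), every $x+u_J$ that lies in $V$ lies in $W$, so
$$\operatorname{Hom}_\Gamma(\varepsilon_WK(x),\Gamma)=K'(x)\varepsilon_W.$$
Since $h(y)>0$, the point $\sigma(x+\mathbf 1)=\sigma y$ is not in $W$. By Lemma 3(b), this complex has cohomology only at its right end. Thus $\operatorname{Ext}_\Gamma^i(S_y,\Gamma)=0$ for $i\le n$.

(iii) Let $z\in\Sigma$. Each $v\in[z,\sigma z]$ satisfies $\sigma^{-1}v\le z\le v$, and so lies in $W$. Multiplication
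$$\varepsilon_z\Gamma\times\Gamma\varepsilon_{\sigma z}\to k\,a_{z,\sigma z}$$
is therefore a perfect pairing, with dual bases $a_{zv}$ and $a_{v,\sigma z}$ for $v\in[z,\sigma z]$. Hence $D(\varepsilon_z\Gamma)\cong\Gamma\varepsilon_{\sigma z}$ is projective. ∎

## 5. Proof of Theorem A(2)

Keep the notation of Section 4. For $x\in\Sigma$, the projective module $\Lambda\varepsilon_x$ is simple exactly when no arrow within $\Sigma$ ends at $x$. By Lemma 1, this means that $x$ is minimal in $\Sigma$. The minimal elements of $\Sigma$ are also exactly the minimal elements of $\{v\in V:h(v)\ge0\}$.

**Lemma 6.** *Let $x$ be such a minimal element. Define $h'=h-1$ on $x+\mathbb Z\mathbf 1$ and $h'=h$ elsewhere. Then $h'$ is a height, $P=\Lambda\varepsilon_x$ has an $n$-APR tilting module, and the resulting tilt is $\Lambda_{C(h')}$.*

*Proof.* For $v<x$ in $V$ we have $h(v)\le-1=h'(x)$. This and its translates by $\mathbb Z\mathbf 1$ show that $h'$ is a height. Its zero set is $\Sigma'=(\Sigma\setminus\{x\})\cup\{x+\mathbf 1\}$.

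If $|J|\le n$, then $x+u_J-\mathbf 1<x$, so $x+u_J$ lies in $\Sigma$ whenever it lies in $V$. Moreover $\sigma^{-1}x<x$, since $s\ge2$. Thus
$$h(\sigma^{-1}x)<0,\qquad 1=h(x+\mathbf 1)\le h(\sigma(x+\mathbf 1)).$$
None of these three points lies in $\Sigma$. We also obtain $x+\mathbf 1\in W$ and $\varepsilon_{x+\mathbf 1}Ae=0$.

By Lemma 3(b), $K'(x)e$ is a projective resolution of the simple right module $DP$, of length at most $n$. It is minimal, since its maps are given by arrows. Applying $\operatorname{Hom}_{\Lambda^{\rm op}}(-,\Lambda)$ gives $eK(x)$ with its last term $M_{x+\mathbf 1}$ removed. By Lemma 3(a), $eK(x)$ is exact. Hence
$$\operatorname{Ext}^i_\Lambda(D\Lambda,P)=\operatorname{Ext}^i_{\Lambda^{\rm op}}(DP,\Lambda)=0\quad(i<n),\qquad\tau_n^-P=\operatorname{Ext}^n_{\Lambda^{\rm op}}(DP,\Lambda)=M_{x+\mathbf 1}.$$
By Proposition 5, $M_{x+\mathbf 1}$ has endomorphism ring $k$. In particular it is nonzero, so $P$ has injective dimension $n$.

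The $n$-APR tilting module therefore exists and equals $T=\bigoplus_{y\in\Sigma'}M_y$. Proposition 5 and Lemma 2 give
$$\operatorname{End}_\Lambda(T)^{\rm op}\cong\varepsilon_{\Sigma'}\Gamma\varepsilon_{\Sigma'}=\varepsilon_{\Sigma'}A\varepsilon_{\Sigma'}\cong\Lambda_{C(h')}.\qquad∎$$

Thus every $n$-APR tilt of $\Lambda_C$ comes from a cut.

Conversely, let $C(g)$ be any cut. The difference $h-g$ is a function on the finite set $Q_0$, so after subtracting a constant from $g$ we may assume $g\le h$. If $g\ne h$, the set
$$\{x\in V:g(x)<0\le h(x)\}$$
is finite and nonempty. Choose a minimal element $x$ of it. Since $g$ is order-preserving, $x$ is minimal in $\{v:h(v)\ge0\}$. Lemma 6 gives an $n$-APR tilt with height $h'$. We still have $g\le h'$, because $g(x)\le-1=h'(x)$, and the sum $\sum_{Q_0}(h-g)$ has dropped by one. After finitely many tilts we reach $g$. This completes the proof of Theorem A. ∎

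## 6. Proof of Theorem B

We now use the notation of Theorem B. We need two classical facts about an algebra $\Lambda$ of finite global dimension.

- **Serre duality** [Ha]. The functor $\nu$ is an autoequivalence of $\mathcal D^b(\operatorname{mod}\Lambda)$ with inverse $\mathbf R\operatorname{Hom}(D\Lambda,-)$, and $\operatorname{Hom}(X,Y)\cong D\operatorname{Hom}(Y,\nu X)$ naturally.
- **Rickard's theorem** [Ri]. Let $T$ be a tilting complex, meaning that $\operatorname{Hom}(T,T[i])=0$ for $i\ne0$ and that $T$ generates $\mathcal D^b(\operatorname{mod}\Lambda)$ as a thick subcategory. Put $B=\operatorname{End}(T)^{\rm op}$. Then there is a triangle equivalence $F\colon\mathcal D^b(\operatorname{mod}\Lambda)\to\mathcal D^b(\operatorname{mod}B)$ with $FT=B$.

In the second situation $B$ generates $\mathcal D^b(\operatorname{mod}B)$, so it has finite global dimension. Serre duality then gives $F\nu T\cong DB$.

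**Step 1: $T$ is a tilting complex.** It suffices to show this for $\nu T=P[n]\oplus\nu R$.

Since $\operatorname{Hom}(R,P)=0$, all composition factors of $P$ occur in $\operatorname{top}P$. Since $\operatorname{Hom}(P,\nu R)=D\operatorname{Hom}(R,P)=0$, all composition factors of $\nu R$ occur in $\operatorname{top}R=\operatorname{soc}\nu R$. So each simple module has either a finite projective resolution in $\operatorname{add}P$ or a finite injective resolution in $\operatorname{add}\nu R$. Thus $\nu T$ generates.

The modules $P$ and $\nu R$ have no self-extensions, and $\operatorname{Hom}(P,\nu R[i])=0$ for all $i$. It remains to see that $\operatorname{Ext}^j(\nu R,P)=0$ for $j\ne n$. For $j=0$, the two modules have no common composition factor. For $0<j<n$, both lie in $\operatorname{add}M$. For $j>n$, use $\operatorname{gl.dim}\Lambda\le n$.

**Step 2: $\operatorname{gl.dim}B\le n$.** The object $\nu T$ is represented by a complex of projectives in degrees $-n,\dots,0$. The object $T=\mathbf R\operatorname{Hom}(D\Lambda,P)[n]\oplus R$ has no cohomology in positive degrees. Hence
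$$\operatorname{Ext}_B^i(DB,B)=\operatorname{Hom}(\nu T,T[i])=0\qquad(i>n).$$
For $d=\operatorname{gl.dim}B<\infty$, every $\operatorname{Ext}_B^d(X,Y)$ is a quotient of a sum of copies of $\operatorname{Ext}_B^d(DB,B)$: embed $X$ in copies of $DB$ and cover $Y$ by copies of $B$. So $d\le n$.

**Step 3: $N$ is $n$-cluster tilting.** For complexes $X,Y$, write $X\perp Y$ if $\operatorname{Hom}(X,Y[i])=0$ whenever $n\nmid i$. Put $\langle X\rangle=\operatorname{add}\{X[jn]:j\in\mathbb Z\}$. Over any algebra $E$ of global dimension at most $n$, the following hold (compare [I11]).

(a) For modules, $X\perp Y$ means that $\operatorname{Ext}^i(X,Y)=0$ for $0<i<n$.

(b) If $E\perp X$ or $X\perp DE$, then $X\cong\bigoplus_jH^{jn}(X)[-jn]$.

Statement (a) is immediate. In (b), either hypothesis says that the cohomology of $X$ lies in degrees divisible by $n$. Induct on the number of nonzero cohomology modules, using the truncation triangle for the top one. Its connecting map lies in a sum of groups $\operatorname{Ext}^r$ with $r\ge n+1$, so the triangle splits.

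Since $\Lambda,D\Lambda\in\operatorname{add}M$, statements (a) and (b) and the definition of cluster tilting give
$$M\perp X\iff X\in\langle M\rangle\iff X\perp M\tag{5}$$
for every $X\in\mathcal D^b(\operatorname{mod}\Lambda)$.

Now $\nu T=P[n]\oplus\nu R$ lies in $\langle M\rangle$. So $M\perp\nu T$, and Serre duality gives $T\perp M$, that is, $B\perp FM$. By Step 2 we may apply (b) over $B$. Since $H^{jn}(FM)=\operatorname{Hom}(T,M[jn])$, we obtain $\langle FM\rangle=\langle N\rangle$. Transporting (5) along $F$ yields
$$N\perp Y\iff Y\in\langle N\rangle\iff Y\perp N.$$
For $B$-modules $Y$, this says by (a) that $N$ is $n$-cluster tilting. Part (1) is proved.

**Step 4: the case of a simple module.** Suppose $P$ is simple and not injective. Every nonzero map to $P$ is a split epimorphism, so $\operatorname{Hom}(D\Lambda,P)=0=\operatorname{Hom}(M',P)$. As $D\Lambda,P\in\operatorname{add}M$, it follows that $\operatorname{Ext}^i(D\Lambda,P)=0$ for all $i\ne n$. Hence
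$$0\ne\nu^{-1}P[n]=\operatorname{Ext}^n(D\Lambda,P)=\tau_n^-P.$$
So $P$ has injective dimension $n$, and $T$ is its $n$-APR tilting module. In particular $N=\operatorname{Hom}(T,M)\oplus\operatorname{Ext}^n(T,M)$. Serre duality gives
$$\operatorname{Hom}(T,P)=D\operatorname{Ext}^n(P,P)\oplus\operatorname{Hom}(R,P)=0,\qquad\operatorname{Ext}^n(T,M')=D\operatorname{Hom}(M',P)=0.$$
This proves part (2). ∎
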